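\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Linear independence of Dirichlet $L$-values]
{Linear independence of Dirichlet $L$-values to arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\geq3$ be an integer. Baker (\cite{Baker}) asked whether the
values $L(1,\chi)$ of the nonprincipal characters modulo $q$ are
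linearly independent over $\Q$ when $q$ is not prime to $\varphi(q)$.
We prove that their span has dimension $(1+o(1))\varphi(q)$ as $q$
tends to infinity through all integers. For the critical values at
an integer $k\geq2$ we settle the question completely: the numbers
$L(k,\chi)$ with $\chi(-1)=(-1)^k$ are linearly independent over
$\Q$ for every modulus, and even for all primitive characters taken
together. This was known only under coprimality hypotheses
(\cite{Okada}, \cite{G-K-P}).
\end{abstract}

\maketitle

\section*{Introduction}

Let $q\geq3$ be an integer and $\zeta_q=e^{2\pi i/q}$. For a
Dirichlet character $\chi$ modulo $q$ we write
$L(s,\chi)=\sum_{n\geq1}\chi(n)n^{-s}$, and we let $D(q)$ be the
dimension of the $\Q$-vector space spanned by the $\varphi(q)-1$
numbers $L(1,\chi)$ with $\chi$ nonprincipal. By Dirichlet's theorem
none of these numbers is zero. In 1973 Baker-Birch-Wirsing
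(\cite{B-B-W}), in their work on a problem of Chowla, proved that
$D(q)=\varphi(q)-1$ if $\gcd(q,\varphi(q))=1$. This hypothesis holds
only on a set of density zero, and Baker (\cite[p.48]{Baker}) asked
whether it can be dropped. Murty-Murty (\cite{M-M}) showed that it
is unnecessary for the even characters, so that the problem lies with
the odd ones, whose values are algebraic multiples of $\pi$. More
recently Gun-Kandhil (\cite[Theorem 1]{G-K}) extended the theorem of
\cite{B-B-W} to families of pairwise coprime moduli $q_j$ for which
$\prod q_j$ is prime to $\prod\varphi(q_j)$.
\par
The same problem arises at each integer $k\geq2$ for the
\textit{critical values}, by which we mean the numbers $L(k,\chi)$
with $\chi(-1)=(-1)^k$. They are algebraic multiples of $\pi^k$.
Okada (\cite{Okada}, see also Murty-Saradha \cite{M-S}) obtained
their linear independence when
$\Q(\zeta_q)\cap\Q(\zeta_{\varphi(q)})=\Q$. Gun-Kandhil-Philippon
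(\cite[Theorems 3 and 4]{G-K-P}) replaced $\Q(\zeta_q)$ in this
condition by its maximal real subfield and treated families of
pairwise coprime moduli.
\par
These results on critical values all depend on a disjointness between
the field of character values and the field of $q$-th roots of unity,
and they give independence over $\Q(\zeta_{\varphi(q)})$. For a
general modulus that stronger conclusion is false (Example
\ref{example}). One is thus forced to use automorphisms which move
the characters as well as $\zeta_q$.
\par
In this paper we shall show that for each $k\geq2$ the critical
values $L(k,\chi)$ are linearly independent over $\Q$ with no
condition on the modulus, and that the same holds when $\chi$ runs
over the primitive characters of all conductors (Theorem
\ref{higher}). At $k=1$ we shall prove that
\begin{equation*}
D(q)=(1+o(1))\varphi(q)\quad\textrm{as}~q\rightarrow\infty,
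\end{equation*}
and that $D(q)>0.8\,\varphi(q)-1$ for every $q$ (Theorem \ref{main}).
So Baker's question has an affirmative answer up to $o(\varphi(q))$
relations. We do not exclude these relations, and the exact equality
$D(q)=\varphi(q)-1$ remains open.
\par
We list all conjugates of a linear relation by a reciprocity law and
compare sizes until one term outweighs the rest. Such comparisons of
conjugates were used by Jung-Koo-Shin (\cite[$\S$3]{J-K-S}) to
generate ray class fields, and by Bilu-K\"uhne (\cite{B-K}) for
linear equations in singular moduli. In our case the automorphism
$\zeta\mapsto\zeta^t$ turns the $n$-th Dirichlet coefficient into
$\chi((n/t)^t)$. The point is that $(n/t)^t$ is uniformly distributed
modulo $q$ as $t$ runs over $\widehat{\Z}^*$, so that the term $n=1$
dominates whenever $\zeta(k)<2$. At $k=1$ it no longer does. There we
carry a lower bound for a determinant from $s=2$ to some point of the
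line $\mathrm{Re}(s)=1$, and move from that point to $s=1$ by showing
that certain walks on $(\Z/q\Z)^*$ rarely close.

\section{Conjugates of $L$-values}

Here we recall the action of the Galois group on critical values and
restate our problem as one about the rank of a matrix.
\par
Let $U=\widehat{\Z}^*=\prod_p\Z_p^*$, with its Haar probability
measure. For $t=(t_p)_p\in U$ and an element $x$ of finite order $e$
in a group, $x^t$ means $x$ raised to the class of $t$ modulo $e$.
Let $\sigma_t$ be the automorphism of $\Q^\mathrm{ab}$ which raises
every root of unity to the power $t$. A Dirichlet character $\chi$
modulo $q$ is also regarded as a character of $U$. The character
$\chi^t$ modulo $q$ has the same parity as $\chi$.

\begin{proposition}\label{reciprocity}
Let $k\geq1$ and let $\chi$ be a character modulo $q\geq1$ with
$\chi(-1)=(-1)^k$. Then $L^*(k,\chi)=L(k,\chi)/(2\pi i)^k$ lies in
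$\Q^\mathrm{ab}$, and
\begin{equation*}
L^*(k,\chi)^{\sigma_t}=\chi(t)^{-t}L^*(k,\chi^t)\quad(t\in U).
\end{equation*}
\end{proposition}
\begin{proof}
This is classical. For $q=1$ it is Euler's theorem on $\zeta(k)$. Let
$q\geq2$. The partial fraction expansion of $\pi\cot\pi x$ and its
derivatives give
\begin{equation*}
\sum_{m\in\Z}(x+m)^{-k}=(2\pi i)^kR_k(e^{2\pi ix})\quad(x\notin\Z)
\end{equation*}
with $R_k\in\Q(X)$, where the sum is taken symmetrically if $k=1$.
Hence
\begin{equation*}
L^*(k,\chi)=\frac{1}{2q^k}\sum_{a\in(\Z/q\Z)^*}\chi(a)R_k(\zeta_q^a).
\end{equation*}
Apply $\sigma_t$ and replace $a$ by $at^{-1}$.
\end{proof}

Let $\mathcal{X}$ be a finite set of Dirichlet characters, of possibly
different moduli $q_\chi$, no two of which are induced by the same
primitive character. Let $(e_\chi)$ be the standard orthonormal basis
of $\C^\mathcal{X}$. We define linear maps $T(s)$ and $J_n$ ($n\geq1$)
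from $\C^\mathcal{X}$ to $L^2(U)$ by
\begin{equation*}
(T(s)e_\chi)(t)=\chi(t)^{-t}L(s,\chi^t)\quad\textrm{and}\quad
(J_ne_\chi)(t)=\chi(t)^{-t}\chi^t(n).
\end{equation*}
In particular $J_ne_\chi=0$ if $\gcd(n,q_\chi)>1$. We have
\begin{equation}\label{series}
T(s)=\sum_{n\geq1}n^{-s}J_n\quad\textrm{for}~\mathrm{Re}(s)>1.
\end{equation}

\begin{lemma}\label{rank}
Let $k\geq1$ and assume that $\chi(-1)=(-1)^k$ for all
$\chi\in\mathcal{X}$. Then the $\Q$-span of the numbers $L(k,\chi)$
\textup{(}$\chi\in\mathcal{X}$\textup{)} has dimension at least
$\rank T(k)$.
\end{lemma}
\begin{proof}
If $c\in\Q^\mathcal{X}$ and $\sum c_\chi L(k,\chi)=0$, then $T(k)c=0$
by Proposition \ref{reciprocity}. Rational vectors which are
independent over $\Q$ are independent over $\C$. So the space of
rational relations has dimension at most $\dim_\C\ker T(k)$.
\end{proof}

At $s=1$ the even characters are governed by Baker's theorem on
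logarithms.

\begin{proposition}\label{even}
Let $q\geq3$ and let $D^-(q)$ be the dimension of the $\Q$-span of
the numbers $L(1,\chi)$ with $\chi$ odd modulo $q$. Then
$D(q)=\varphi(q)/2-1+D^-(q)$.
\end{proposition}
\begin{proof}
The $\varphi(q)/2-1$ values $L(1,\chi)$ with $\chi$ even and
nonprincipal are linearly independent over $\overline{\Q}$
(\cite{M-M}). They are $\overline{\Q}$-linear forms in logarithms of
positive algebraic numbers, and no such form equals $\pi$
(\cite[Lemma 25.4]{M-R}; see also \cite[$\S$2]{G-K}). The odd values
lie in $\overline{\Q}\pi$ by Proposition \ref{reciprocity}.
\end{proof}

\section{The self-power map}

Our next task is to find the distribution of $(n/t)^t$ modulo $q$,
which will be enough to treat all $k\geq2$. We use the $p$-adic
interpolation of $x^x$, as Holden-Robinson (\cite{H-R}) did for
congruences modulo prime powers.
\par
For a prime $p$ put $\mathbf{p}=p$ if $p$ is odd and $\mathbf{p}=4$ if
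$p=2$. Every $y\in\Z_p^*$ is uniquely of the form
$\omega(y)\exp(\log y)$ with a root of unity $\omega(y)$ and
$\log y\in\mathbf{p}\Z_p$. For $a\in\Z_p^*$ and
$\varepsilon\in(\Z/(p-1)\Z)^*$ we set
\begin{equation*}
g_{a,\varepsilon}(x)=\omega(a/x)^\varepsilon\exp(x\log(a/x))
\quad(x\in\Z_p^*),
\end{equation*}
where $\varepsilon$ is read as $1$ if $p=2$.

\begin{lemma}\label{isometry}
The map $g=g_{a,\varepsilon}$ is an isometry of $\Z_p^*$ onto itself.
Both $g$ and $g^{-1}$ are locally analytic.
\end{lemma}
\begin{proof}
We have $g(x)\equiv\omega(a/x)^\varepsilon\pmod{\mathbf{p}}$, and the
$\varepsilon$-th power map permutes the roots of unity in $\Z_p$.
Therefore $x\not\equiv y\pmod{\mathbf{p}}$ implies
$g(x)\not\equiv g(y)\pmod{\mathbf{p}}$, and then
$|g(x)-g(y)|_p=|x-y|_p$. If $x\neq y$ and
$x\equiv y\pmod{\mathbf{p}}$, then
\begin{equation*}
g(x)/g(y)=\exp\big((x-y)\log(a/x)-y\log(x/y)\big).
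\end{equation*}
Inside the exponential the second term has absolute value $|x-y|_p$
and the first is smaller, so again $|g(x)-g(y)|_p=|x-y|_p$. Thus $g$
permutes $(\Z/p^v\Z)^*$ for every $v$, and it is onto by compactness.
Finally $g'(x)=g(x)(\log(a/x)-1)\neq0$, so the inverse function
theorem applies.
\end{proof}

For an integer $n$ prime to $q$ we define
\begin{equation*}
\beta_n:U\longrightarrow(\Z/q\Z)^*,\quad\beta_n(t)=(nt^{-1})^t.
\end{equation*}
If $v=v_p(q)\geq1$, then
\begin{equation}\label{local}
\beta_n(t)\equiv g_{n,\varepsilon}(t_p)\pmod{p^v},
\quad\textrm{where}~\varepsilon\equiv t\pmod{p-1}.
\end{equation}
Note that $\varepsilon$ depends only on the components $t_\ell$ with
$\ell<p$.

\begin{lemma}\label{uniform}
If $n$ is prime to $q$, then $\beta_n(t)$ is uniformly distributed on
$(\Z/q\Z)^*$.
\end{lemma}
\begin{proof}
Take the prime factors $p$ of $q$ in increasing order. By
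(\ref{local}), the class of $\beta_n(t)$ modulo $p^{v_p(q)}$ depends
only on the $t_\ell$ with $\ell\leq p$. By Lemma \ref{isometry} it is
uniformly distributed when the $t_\ell$ with $\ell<p$ are fixed.
Hence these classes are uniform and independent.
\end{proof}

\begin{lemma}\label{dominance}
The map $J_n$ is an isometry if $n$ is prime to every $q_\chi$, and
$\|J_n\|\leq1$ for all $n$. For $k\geq2$ and $c\in\C^\mathcal{X}$ we
have $\|T(k)c\|\geq\|c\|/3$.
\end{lemma}
\begin{proof}
Let $q$ be the least common multiple of those $q_\chi$ which are
prime to $n$. The corresponding $\chi$ are distinct characters of
$(\Z/q\Z)^*$, and $J_ne_\chi=\chi\circ\beta_n$. These functions are
orthonormal by Lemma \ref{uniform}, and $J_n$ kills the other basis
vectors. Now (\ref{series}) yields
\begin{equation*}
\|T(k)c\|\geq\|J_1c\|-\sum_{n\geq2}n^{-k}\|J_nc\|
\geq(2-\zeta(2))\|c\|\geq\|c\|/3.\qedhere
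\end{equation*}
\end{proof}

\begin{theorem}\label{higher}
Let $k\geq2$. Let $\mathcal{X}$ be any set of Dirichlet characters
with $\chi(-1)=(-1)^k$, no two of which are induced by the same
primitive character. Then the numbers $L(k,\chi)$
\textup{(}$\chi\in\mathcal{X}$\textup{)} are linearly independent
over $\Q$. In particular, this holds for all characters of this
parity to any one modulus, and for all primitive characters of this
parity.
\end{theorem}
\begin{proof}
We may assume that $\mathcal{X}$ is finite. Then $T(k)$ is injective
by Lemma \ref{dominance}, and Lemma \ref{rank} applies.
\end{proof}

\begin{remark}
Since $\pi$ is transcendental, the critical values of all primitive
characters at all integers $k\geq2$ are linearly independent
together. By linear disjointness one may also replace $\Q$ by any
number field $K$ with $K\cap\Q^\mathrm{ab}=\Q$.
\end{remark}

\section{Closed walks}

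This section supplies the estimate for traces of words in the $J_n$
which is needed at $k=1$. We fix $r\geq1$ and nonzero integers
$m_1,n_1,\ldots,m_r,n_r$, put
\begin{equation*}
\rho_i=n_i/m_i\quad\textrm{and}\quad\rho=\rho_1\cdots\rho_r,
\end{equation*}
and assume that $\rho\neq\pm1$. For $q$ prime to all $m_i$ and $n_i$
let
\begin{align*}
\Omega_q&=\{(t_1,\ldots,t_r)\in U^r~;~
\beta_{n_i}(t_i)=\beta_{m_{i+1}}(t_{i+1})~\textrm{for}~1\leq i<r\},\\
E_q&=\{(t_1,\ldots,t_r)\in\Omega_q~;~
\rho_1^{t_1}\cdots\rho_r^{t_r}=1~\textrm{in}~(\Z/q\Z)^*\}.
\end{align*}
A point of $\Omega_q$ describes a walk whose $i$-th step goes from
$\beta_{m_i}(t_i)$ to $\beta_{n_i}(t_i)$. This step is multiplication
by $\rho_i^{t_i}$, so $E_q$ is the event that the walk closes.
Integrating over $t_r,\ldots,t_2$ in turn and using Lemma
\ref{uniform}, we find that $\Omega_q$ has measure $\varphi(q)^{1-r}$.
Let $\Prob_q$ be the Haar measure conditioned on $\Omega_q$. We write
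$t_{i,p}$ for the $p$-component of $t_i$.

\begin{lemma}\label{law}
Let $p$ be a prime and $v=v_p(q)\geq0$. Fix all $t_{i,\ell}$ with
$\ell<p$, and hence the classes $\varepsilon_i$ of $t_i$ modulo
$p-1$. Then the conditional law of $(t_{1,p},\ldots,t_{r,p})$ under
$\Prob_q$ is the Haar measure of $(\Z_p^*)^r$ conditioned on
\begin{equation}\label{step}
g_{n_i,\varepsilon_i}(t_{i,p})\equiv
g_{m_{i+1},\varepsilon_{i+1}}(t_{i+1,p})\pmod{p^v}\quad(1\leq i<r),
\end{equation}
with no condition if $v=0$. In particular, $t_{1,p}$ is uniformly
distributed. Given their classes modulo $p^v$, the $t_{i,p}$ are
independent and uniform among the units in these classes.
\end{lemma}
\begin{proof}
By (\ref{local}), $\Omega_q$ is defined by the conditions
(\ref{step}) at the prime factors of $q$. The condition at $p$
involves only components at primes $\leq p$. By Lemma \ref{isometry}
its conditional Haar probability is $\varphi(p^v)^{1-r}$, whatever
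the components at smaller primes may be. So integrating out the
primes greater than $p$ in decreasing order contributes only a
constant factor. The last two assertions hold because (\ref{step})
determines all $t_{i,p}$ modulo $p^v$ from $t_{1,p}$.
\end{proof}

We shall bound $\Prob_q(E_q)$ in three situations, and then check that
they cover all large $q$.

\begin{lemma}\label{free}
Let $p$ be a prime and $v=v_p(q)$. If $p^w$ divides the order of
$\rho$ modulo $q$ and $w>v$, then $\Prob_q(E_q)\leq2p^{v-w}$.
\end{lemma}
\begin{proof}
The order of some $\rho_i$ is divisible by $p^w$. Project the
equation defining $E_q$ to the Sylow $p$-subgroup of $(\Z/q\Z)^*$.
The result involves only $t_{1,p},\ldots,t_{r,p}$, and it confines
$t_{i,p}$ to at most one class modulo $p^w$ once the others are
given. By Lemma \ref{law} this has probability at most
$\varphi(p^v)/\varphi(p^w)\leq2p^{v-w}$.
\end{proof}

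For the second situation we need Ax's theorem in the case of one
derivation.

\begin{proposition}\label{Ax}
Let $F$ be a differential field of characteristic $0$ with field of
constants $C$, and let $d\geq1$. Suppose that $y_1,\ldots,y_d\in F^*$
are multiplicatively independent modulo $C^*$ and that
$b_1,\ldots,b_d\in F$ satisfy $b_j'=y_j'/y_j$. Then
$C(y_1,\ldots,y_d,b_1,\ldots,b_d)$ has transcendence degree at least
$d+1$ over $C$.
\end{proposition}
\begin{proof}
This is contained in \cite[Theorem 3]{Ax}.
\end{proof}

\begin{lemma}\label{deep}
For each prime $p$ and each $\delta>0$ there is a number $V_p$ such
that $\Prob_q(E_q)<\delta$ whenever $v_p(q)>V_p$.
\end{lemma}
\begin{proof}
We may assume that $p$ is prime to all $m_i$ and $n_i$. For each of
the finitely many tuples
$\varepsilon=(\varepsilon_1,\ldots,\varepsilon_r)$ we define locally
analytic functions of $x\in\Z_p^*$ by
\begin{equation*}
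x_1=x,\quad
x_{i+1}=g_{m_{i+1},\varepsilon_{i+1}}^{-1}(g_{n_i,\varepsilon_i}(x_i)),
\quad f_\varepsilon=\sum_{i=1}^rx_i\log\rho_i.
\end{equation*}
Let $v=v_p(q)\geq2$. On $\Omega_q$ we have
$t_{i,p}\equiv x_i(t_{1,p})\pmod{p^v}$ by (\ref{step}) and Lemma
\ref{isometry}. Taking $p$-adic logarithms in the definition of $E_q$
we get $f_\varepsilon(t_{1,p})\equiv0\pmod{p^v}$ on $E_q$. By Lemma
\ref{law}, $\Prob_q(E_q)$ is therefore at most the largest of the
measures of the sets $\{x~;~f_\varepsilon(x)\in p^v\Z_p\}$. As
$v\rightarrow\infty$ these sets decrease to the zero sets of the
$f_\varepsilon$. So it suffices to prove that each $f_\varepsilon$
has only finitely many zeros.
\par
Suppose that the zeros of $f_\varepsilon$ accumulate at $x_0$. We
expand $x_i$ and $a_i=\log x_i$ in powers of $X=x-x_0$ and regard
them as elements of the differential field $\Q_p((X))$. Then
$a_i'=x_i'/x_i$ and
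\begin{equation}\label{vanish}
\sum_{i=1}^rx_i\log\rho_i=0.
\end{equation}
Put $M=\Q_p(x_1,\ldots,x_r)$. The definition of $x_{i+1}$ gives
\begin{equation*}
x_i(\log n_i-a_i)=x_{i+1}(\log m_{i+1}-a_{i+1}),
\end{equation*}
and hence
\begin{equation}\label{inM}
x_ia_i-x_ja_j\in M\quad\textrm{for all}~i,j.
\end{equation}
Modulo $\Q_p^*$ the $x_i$ generate a torsion-free group, which is
nontrivial because $x_1=x_0+X$. Choose monomials $y_1,\ldots,y_d$ in
the $x_i^{\pm1}$ which form a basis of it, and let $b_1,\ldots,b_d$
be the corresponding integral combinations of the $a_i$. Then
$M=\Q_p(y_1,\ldots,y_d)$, and every $b_j$ lies in $M(a_1)$ by
(\ref{inM}). It follows from Proposition \ref{Ax} that
$y_1,\ldots,y_d,a_1$ are algebraically independent over $\Q_p$.
\par
Assume that $x_i=cx_j$ with $c\in\Q_p$. Then $a_i-a_j$ is constant,
so $(c-1)x_ja_j\in M$ by (\ref{inM}). If $c\neq1$, another
application of (\ref{inM}) gives $a_1\in M$, which is impossible.
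Thus the distinct series among the $x_i$ are constant multiples of
distinct Laurent monomials in $y_1,\ldots,y_d$, and they are linearly
independent over $\Q_p$. Collecting equal terms in (\ref{vanish}) and
adding up the coefficients, we obtain $\log\rho=0$. So the rational
number $\rho$ is a root of unity, contrary to our assumption.
\end{proof}

\begin{lemma}\label{chain}
Let $H>r$ and let $p_0>p_1>\cdots>p_H$ be prime factors of $q$ such
that $p_\nu$ divides the order of $\rho$ modulo $p_{\nu-1}$ for
$1\leq\nu\leq H$. Then
\begin{equation*}
\Prob_q(E_q)\leq Hr^2/p_H+H^r(1-1/r)^{H-r}.
\end{equation*}
\end{lemma}
\begin{proof}
For $1\leq\nu\leq H$ let $d_\nu$ be the largest power of $p_\nu$
dividing $p_{\nu-1}-1$. Let $\Pi_\nu$ be the partition of
$\{1,\ldots,r\}$ according to the class of $t_i$ modulo $d_\nu$.
\par
Take $1\leq\nu<H$, write $p=p_\nu$, and fix all components at primes
less than $p$. This fixes the classes $\varepsilon_i$ of $t_i$ modulo
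$p-1$, and hence $\Pi_{\nu+1}$. By Lemma \ref{law} the element
$x=t_1^{\varepsilon_1}$ of $\F_p^*$ is uniformly distributed. The
relations
$(n_i/t_i)^{\varepsilon_i}=(m_{i+1}/t_{i+1})^{\varepsilon_{i+1}}$ in
$\F_p^*$ show that
\begin{equation}\label{monomial}
t_i\equiv\gamma_ix^{e_i}\pmod{p},\quad
e_i\equiv\varepsilon_i^{-1}\pmod{p-1},
\end{equation}
where $\gamma_i\in\F_p^*$ does not depend on $x$. If $i$ and $j$ lie
in different blocks of $\Pi_{\nu+1}$, then
$e_i\not\equiv e_j\pmod{d_{\nu+1}}$. In that case the conditional
probability of $t_i\equiv t_j\pmod{p}$ is at most
\begin{equation*}
\gcd(e_i-e_j,p-1)/(p-1)\leq1/p_{\nu+1}\leq1/p_H.
\end{equation*}
Consequently, outside an event $B$ with $\Prob_q(B)\leq Hr^2/p_H$,
the partition $\Pi_\nu$ refines $\Pi_{\nu+1}$ for every
$1\leq\nu<H$. Counting blocks, we see that outside $B$ the equality
$\Pi_\nu=\Pi_{\nu+1}$ holds for at least $H-r$ values of $\nu$.
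\par
We return to a single $\nu<H$, with the same conditioning. Fix a
surjective homomorphism $\F_{p_{\nu-1}}^*\rightarrow\Z/d_\nu\Z$ and
let $b_i$ be the image of $\rho_i$. Our hypothesis says that
$\sum_ib_i\neq0$. So the sums $b_I=\sum_{i\in I}b_i$ over the blocks
$I$ of $\Pi_{\nu+1}$ are not all zero, and we can write $b_I=p^wu_I$
with $p^w<d_\nu$ and integers $u_I$ not all divisible by $p$. Let
$A_\nu$ be the event
\begin{equation*}
\sum_Iu_I\,t_{\min I}\not\equiv0\pmod{p}.
\end{equation*}
By (\ref{monomial}) this sum is a nontrivial linear combination of at
most $r$ powers of $x$ whose exponents are distinct modulo $p-1$. By
the Vandermonde determinant it cannot vanish at $r$ consecutive
powers of a primitive root. Hence $A_\nu$ has conditional probability
at least $1/r$. Since $A_\nu$ depends only on the components at
primes $\leq p_\nu$, the probability that $H-r$ specified events
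$A_\nu$ all fail is at most $(1-1/r)^{H-r}$.
\par
Finally, on $E_q$ we have $\sum_ib_it_i=0$ in $\Z/d_\nu\Z$. If also
$\Pi_\nu=\Pi_{\nu+1}$, this reads $\sum_Ib_It_{\min I}=0$, and so
$A_\nu$ fails. Thus at least $H-r$ of the events
$A_1,\ldots,A_{H-1}$ fail on $E_q\setminus B$. They can be chosen in
$\binom{H-1}{r-1}\leq H^r$ ways, and the bound follows.
\end{proof}

\begin{proposition}\label{rare}
We have $\Prob_q(E_q)\rightarrow0$ as $q\rightarrow\infty$.
\end{proposition}
\begin{proof}
Suppose that $\Prob_q(E_q)\geq\delta>0$ for all $q$ in an infinite
set $\mathcal{Q}$, and put $C=\lfloor2/\delta\rfloor!$. For
$q\in\mathcal{Q}$ the order of $\rho$ modulo $q$ divides $Cq$ by
Lemma \ref{free}, and $v_p(q)\leq V_p$ for every $p$ by Lemma
\ref{deep}. In particular, the set $\mathcal{P}$ of primes dividing
some member of $\mathcal{Q}$ is infinite.
\par
For $p\in\mathcal{P}$ let $e(p)$ be the order of $\rho$ modulo $p$.
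It tends to infinity with $p$ because $\rho\neq\pm1$. If all prime
factors of $e(p)$ are at most $y$, then $e(p)$ divides
$C\prod_{\ell\leq y}\ell^{V_\ell}$. Hence the largest prime factor
$p^*$ of $e(p)$ also tends to infinity with $p\in\mathcal{P}$.
Moreover, if $p$ divides $q\in\mathcal{Q}$ and $p^*>C$, then $p^*$
divides the same $q$.
\par
Choose $H>r$ with $H^r(1-1/r)^{H-r}<\delta/2$. Starting from a
sufficiently large $p_0\in\mathcal{P}$ and putting
$p_\nu=p_{\nu-1}^*$, we obtain prime factors $p_0>\cdots>p_H$ of a
single $q\in\mathcal{Q}$ with $p_H>2Hr^2/\delta$. Lemma \ref{chain}
now gives $\Prob_q(E_q)<\delta$, a contradiction.
\end{proof}

\begin{theorem}\label{trace}
Let $m_1,n_1,\ldots,m_r,n_r$ be fixed positive integers with
$\prod m_i\neq\prod n_i$, and let $\mathcal{X}$ be the set of odd
characters modulo $q$. Then
\begin{equation*}
\tr(J_{m_1}^*J_{n_1}\cdots J_{m_r}^*J_{n_r})=o(\varphi(q))
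\quad\textrm{as}~q\rightarrow\infty.
\end{equation*}
\end{theorem}
\begin{proof}
The trace is zero unless $q$ is prime to all $m_i$ and $n_i$. In that
case it equals
\begin{equation*}
\int_{U^r}\prod_{i\bmod r}
\kappa\big(\beta_{n_i}(t_i)/\beta_{m_{i+1}}(t_{i+1})\big)
\,dt_1\cdots dt_r,
\end{equation*}
where
\begin{equation}\label{orthogonality}
\kappa(x)=\sum_{\chi\in\mathcal{X}}\chi(x)=
\begin{cases}\pm\varphi(q)/2&\textrm{if}~x\equiv\pm1\pmod{q},\\
0&\textrm{otherwise}.\end{cases}
\end{equation}
Note that $-\beta_m=\beta_{-m}$. So wherever the integrand is nonzero
we can change the signs of some of the $m_i$ to make
$\beta_{n_i}(t_i)=\beta_{m_{i+1}}(t_{i+1})$ hold for all $i$ modulo
$r$. Multiplying these $r$ equations shows that $(t_1,\ldots,t_r)$
lies in the set $E_q$ attached to this choice of signs. The absolute
value of the trace is therefore at most
$(\varphi(q)/2)^r\varphi(q)^{1-r}\sum\Prob_q(E_q)$, the sum being
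over the $2^r$ choices. Each choice has $\rho\neq\pm1$, so
Proposition \ref{rare} applies.
\end{proof}

\section{The values at one}

It remains to show that the kernel of $T(1)$ is small. From here on
$q\geq3$, $\mathcal{X}$ is the set of odd characters modulo $q$, and
$h=\varphi(q)/2$. The functions $T(s)e_\chi$ and $J_ne_\chi$ depend
only on $t$ modulo $q\varphi(q)$. So we may regard $T(s)$ as a finite
matrix with $h$ columns whose entries are entire functions of $s$.
\par
For a matrix $S$ with $h$ columns let
$\lambda_1(S)\geq\cdots\geq\lambda_h(S)\geq0$ be the eigenvalues of
$(S^*S)^{1/2}$, and put
\begin{equation*}
\|S\|_2^2=h^{-1}\tr(S^*S)=h^{-1}\sum_j\lambda_j(S)^2.
\end{equation*}
For two such matrices of the same size we have Mirsky's inequality
(\cite{Mirsky})
\begin{equation}\label{Mirsky}
h^{-1}\sum_j(\lambda_j(S)-\lambda_j(S'))^2\leq\|S-S'\|_2^2.
\end{equation}
Let $R$ be the rectangle $1\leq\mathrm{Re}(s)\leq3$,
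$|\mathrm{Im}(s)|\leq1$, let $\Gamma$ be its left side, and set
$T_N(s)=\sum_{n\leq N}n^{-s}J_n$. The symbol $o(1)$ refers to
$q\rightarrow\infty$.

\begin{lemma}\label{tail}
For fixed $N\geq1$ we have $\|T(s)-T_N(s)\|_2\leq N^{-1/2}+o(1)$
uniformly on $R$. In particular, $\|T(s)\|_2\leq3$ on $R$ for all
large $q$.
\end{lemma}
\begin{proof}
For each $t$ the map $\chi\mapsto\chi^t$ permutes $\mathcal{X}$.
Hence
\begin{equation*}
\|T(s)-T_N(s)\|_2^2=h^{-1}\sum_{\chi\in\mathcal{X}}
\bigg|\sum_{n>N}\chi(n)n^{-s}\bigg|^2.
\end{equation*}
By (\ref{orthogonality}) the part $N<n<q/2$ of the inner sum has mean
square at most $\sum_{n>N}n^{-2}\leq1/N$. The part $n\geq q/2$ is
$O(q^{-1/2}\log q)$ by the P\'olya-Vinogradov inequality and partial
summation. For the last assertion take $N=1$ and use $\|J_1\|_2=1$.
\end{proof}

In the next lemma a lower bound for a determinant limits the number
of small eigenvalues, as in the proof of L\"uck's approximation
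theorem (\cite{Luck}).

\begin{lemma}\label{small}
There is an absolute constant $C_0$ with the following property. For
every large $q$ there exists $s_q\in\Gamma$ such that
\begin{equation*}
\#\{j~;~\lambda_j(T(s_q))\leq\eta\}\leq C_0h/\log(1/\eta)
\quad\textrm{for all}~0<\eta<1.
\end{equation*}
\end{lemma}
\begin{proof}
Consider
\begin{equation*}
u(s)=\frac{1}{2h}\log\det(T(s)^*T(s))
=\frac{1}{h}\sum_j\log\lambda_j(T(s)).
\end{equation*}
By the Cauchy-Binet formula the determinant is a finite sum of
squared absolute values of entire functions, so $u$ is subharmonic.
We have $u(2)\geq-\log3$ by Lemma \ref{dominance}. On $R$ we have
$u\leq\log3$ by Lemma \ref{tail} and the concavity of the logarithm.
\par
Let $s_q$ be a point where $u$ attains its maximum on $\Gamma$, and
let $\theta>0$ be the harmonic measure of $\Gamma$ in $R$ at the
point $2$. The two-constants theorem (\cite[$\S$4.3]{Ransford}) gives
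\begin{equation*}
-\log3\leq u(2)\leq\theta u(s_q)+(1-\theta)\log3,
\end{equation*}
whence $u(s_q)\geq-3/\theta$. Write $\lambda_j=\lambda_j(T(s_q))$.
Since $h^{-1}\sum_j\log^+\lambda_j\leq\|T(s_q)\|_2\leq3$, we obtain
$h^{-1}\sum_j\log^+(1/\lambda_j)\leq3+3/\theta$. So we may take
$C_0=3+3/\theta$.
\end{proof}

\begin{lemma}\label{shift}
Fix $N\geq1$ and a continuous function $f$ on $[0,\infty)$. Then,
uniformly for $s\in\Gamma$,
\begin{equation*}
h^{-1}\sum_jf(\lambda_j(T_N(s)))
=h^{-1}\sum_jf(\lambda_j(T_N(1)))+o(1).
\end{equation*}
\end{lemma}
\begin{proof}
All the $\lambda_j(T_N(s))$ lie in $[0,N]$ by Lemma \ref{dominance}.
By the Weierstrass approximation theorem it is enough to treat
$f(x)=x^{2r}$ with $r\geq1$. As $\overline{s}=2-s$ on $\Gamma$, the
left side is then
\begin{equation*}
\sum_{m_1,n_1,\ldots,m_r,n_r\leq N}\frac{1}{\prod m_in_i}
\bigg(\frac{\prod m_i}{\prod n_i}\bigg)^{s-1}
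h^{-1}\tr(J_{m_1}^*J_{n_1}\cdots J_{m_r}^*J_{n_r}).
\end{equation*}
The terms with $\prod m_i=\prod n_i$ do not depend on $s$. Each of
the finitely many others is $o(1)$ by Theorem \ref{trace}.
\end{proof}

These three lemmas combine to give our result on Baker's question.

\begin{theorem}\label{main}
The dimension $D(q)$ of the $\Q$-span of the values $L(1,\chi)$ of
the nonprincipal characters modulo $q$ has the following properties.
\begin{itemize}
\item[(i)] $D(q)=(1+o(1))\varphi(q)$ as $q\rightarrow\infty$ through
all integers.
\item[(ii)] For every $q\geq3$,
\begin{equation*}
D(q)\geq\frac{\varphi(q)}{2}
\bigg(1+\prod_{p\nmid q}(1-p^{-2})\bigg)-1>0.8\,\varphi(q)-1.
\end{equation*}
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{rank} and Proposition \ref{even} we have
\begin{equation}\label{reduction}
h-1+\rank T(1)\leq D(q)\leq2h-1.
\end{equation}
(i) Fix $0<\eta<1$ and $N\geq1$. Put $f(x)=\max(0,1-x/\eta)$ and
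$\Phi(S)=h^{-1}\sum_jf(\lambda_j(S))$. By (\ref{Mirsky}) and the
Cauchy-Schwarz inequality,
$|\Phi(S)-\Phi(S')|\leq\eta^{-1}\|S-S'\|_2$. Therefore
\begin{align*}
h^{-1}\dim\ker T(1)&\leq\Phi(T(1))\\
&\leq\Phi(T_N(1))+\eta^{-1}N^{-1/2}+o(1)
&&\textrm{by Lemma \ref{tail}}\\
&=\Phi(T_N(s_q))+\eta^{-1}N^{-1/2}+o(1)
&&\textrm{by Lemma \ref{shift}}\\
&\leq\Phi(T(s_q))+2\eta^{-1}N^{-1/2}+o(1)
&&\textrm{by Lemma \ref{tail}}\\
&\leq C_0/\log(1/\eta)+2\eta^{-1}N^{-1/2}+o(1)
&&\textrm{by Lemma \ref{small}}.
\end{align*}
Let first $q\rightarrow\infty$, then $N\rightarrow\infty$, and then
$\eta\rightarrow0$. We find that $\rank T(1)=(1+o(1))h$, and (i)
follows from (\ref{reduction}).\\
(ii) Let $a$ and $b$ run over the integers in $(0,q/2)$ prime to $q$,
and put $w_a=(\pi/q)\cot(\pi a/q)$. For odd $\chi$ the computation in
Proposition \ref{reciprocity} gives $L(1,\chi)=\sum_aw_a\chi(a)$.
Hence
\begin{equation}\label{cotangent}
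T(1)=\sum_aw_aJ_a.
\end{equation}
By (\ref{orthogonality}), $\tr(J_b^*J_a)=\kappa(a/b)$ equals $h$ if
$a=b$ and $0$ otherwise. Let $P$ be the orthogonal projection of
$\C^\mathcal{X}$ onto $(\ker T(1))^\perp$. Since $T(1)P=T(1)$ and
$J_1$ is an isometry, the Cauchy-Schwarz inequality yields
\begin{equation*}
(hw_1)^2=\big|\tr((J_1P)^*T(1))\big|^2
\leq\rank T(1)\cdot h\sum_aw_a^2.
\end{equation*}
The function $x\cot x$ decreases on $(0,\pi/2)$, so
$0<w_a\leq w_1/a$. It follows that
\begin{equation*}
\rank T(1)\geq h\bigg(\sum_aa^{-2}\bigg)^{-1}
\geq h\prod_{p\nmid q}(1-p^{-2})>6h/\pi^2.
\end{equation*}
Now use (\ref{reduction}) and $1/2+3/\pi^2>0.8$.
\end{proof}

\begin{remark}\label{criterion}
\begin{itemize}
\item[(i)] Lemma \ref{shift} compares only the limiting distributions
of the $\lambda_j$, so it cannot detect an individual relation. This
is why Theorem \ref{main} stops short of $D(q)=\varphi(q)-1$.
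\item[(ii)] The maps $J_a$ in (\ref{cotangent}) are isometries. Hence
we do get $D(q)=\varphi(q)-1$ for every $q$ such that
$w_1>\sum_{a>1}w_a$.
\end{itemize}
\end{remark}

We end with a modulus which shows why the theorems are stated over
$\Q$ and not over the field of character values.

\begin{example}\label{example}
Let $q=32$. The group $(\Z/32\Z)^*$ has exponent $8$, so $t^t$ modulo
$32$ depends only on $t$ modulo $32$. It is a permutation, in
agreement with Lemma \ref{uniform}:
\begin{equation*}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccccccc}
t&1&3&5&7&9&11&13&15&17&19&21&23&25&27&29&31\\\hline
t^t&1&27&21&23&9&19&29&15&17&11&5&7&25&3&13&31
\end{array}
\end{equation*}
Let $\psi$ be the even character of conductor $8$, and let $\chi$ be
a character modulo $32$ with $\chi(-1)=(-1)^k$. By Proposition
\ref{reciprocity}, every $\sigma_t$ with $t\equiv1\pmod{8}$ fixes
$L(k,\chi)/L(k,\chi\psi)$. So for every $k\geq1$ these two values are
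linearly dependent over $\Q(\zeta_8)$, the field of character values.
Over $\Q$, on the other hand, the eight critical values at each
$k\geq2$ are linearly independent by Theorem \ref{higher}. For $k=1$
we have
\begin{equation*}
\cot(\pi/32)=10.153\cdots>8.142\cdots
=\sum_{a=3,5,\ldots,15}\cot(\pi a/32),
\end{equation*}
and so $D(32)=15$ by Remark \ref{criterion}(ii).
\end{example}

\end{document}
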